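\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fr}{\mathfrak{r}}

\newtheorem{tm}{Theorem}
\newtheorem{lem}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{rem}[tm]{Remark}

\begin{document}

\title{Torsion groups of elliptic curves over almost all quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that $\Z/16\Z$ is the torsion group of an elliptic curve over only $O(X^{1-\delta})$ of the quadratic fields with discriminant at most $X$ in absolute value, for some $\delta>0$. The previous bound saved a power of $\log X$. It follows that the ranks of five elliptic curves determine the possible torsion groups over all but $O(X^{1-\delta})$ imaginary quadratic fields in this range. For $\Z/13\Z$ and $\Z/18\Z$ we obtain an explicit logarithmic saving. Finally we list the torsion groups over a set of quadratic fields of density one. Exactly $32$ lists occur with positive density.
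\end{abstract}
\textbf{Keywords} Torsion group, Elliptic curves, Quadratic fields, Hilbert reciprocity

\section{Introduction.}

Let $K$ be a number field. We say that a group $T$ \emph{appears} over $K$ if $T\simeq E(K)_{tors}$ for some elliptic curve $E/K$, and we write $\Phi(K)$ for the set of groups that appear. Mazur \cite{Maz} proved that $\Phi(\Q)$ has $15$ elements. For quadratic fields, Kenku and Momose \cite{KM} and Kamienny \cite{Kam} proved the following.

\begin{tm}\label{kkm}
The union of the sets $\Phi(K)$ over all quadratic fields $K$ consists of the groups
$$\Z/m\Z\quad(1\le m\le 18,\ m\ne17),\qquad \Z/2\Z\oplus\Z/2m\Z\quad(1\le m\le6),$$
$$\Z/3\Z\oplus\Z/3\Z,\qquad \Z/3\Z\oplus\Z/6\Z,\qquad\Z/4\Z\oplus\Z/4\Z.$$
\end{tm}

Kamienny and Najman \cite{KN} studied the fields over which each of these groups appears. They found the first such field, in order of the absolute value of the discriminant $\Delta$, and asked how common such fields are. For the groups whose modular curve has genus two, they proved that $\Z/18\Z$ fails to appear over at least $55/64$ of the quadratic fields, in a suitable ordering. Trbovi\'c \cite{Trb} and Banwait and Derickx \cite{BD} continued the computations, and $\Phi(\Q(\sqrt d))$ is now known for $|d|<800$.

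Let $N_T(X)$ be the number of quadratic fields with $|\Delta|\le X$ over which $T$ appears. For the three groups of genus two, a conjecture of Granville \cite{Gra} predicts that $N_T(X)$ has order $X^{1/3}$. His upper bound $X^{1/(g-1)+o(1)}$ for curves of genus $g$, which assumes the $abc$ conjecture, is trivial when $g=2$. A general theorem of Barcau and Turcas \cite{BT} gives $N_T(X)\ll X/(\log X)^{c}$ for some $c>0$. The group $\Z/16\Z$ is the one for which local solubility gives no information, since every quadratic twist of $X_1(16)$ has rational points.

Our main result, Theorem \ref{t16}, is that
$$N_{\Z/16\Z}(X)\ll X^{1-\delta}$$
for some $\delta>0$. We deduce it from a bound for the number of square-free parts of denominators of points on an elliptic curve (Theorem \ref{den}). To prove that bound, we divide the points by an integer $n$ of size a power of $\log X$. We choose $n$ so that many small primes $\fq$ have far more primes above them in the division field than the curve has points modulo $\fq$. Hilbert reciprocity then confines the square-free parts to a coset of a subgroup of very large index in a ray class group. No bound for the heights of the points is needed.

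We do not obtain a power saving for $\Z/13\Z$ and $\Z/18\Z$. For these groups we prove $N_T(X)\ll X(\log\log X/\log X)^{13/16}$ (Theorem \ref{t13}). In the last section we determine $\Phi(K)$ for a set of quadratic fields of density one (Theorem \ref{list}).

We use two recent results that are available as preprints. The first is the zero-free half-plane for Dedekind zeta functions (Theorem \ref{qrh}). The second, needed only in the last section, is Goldfeld's conjecture \cite{OG,Smi}.

\section{The modular curves over a fixed quadratic field.}

Let $K=\Q(\sqrt d)$ with $d$ square-free. One has $\Phi(\Q)\subseteq\Phi(K)$ (see \cite[Section 2]{Trb}). By the Weil pairing, the last three groups in Theorem \ref{kkm} can appear only if $d=-1$ or $-3$. Eight groups remain. None is a proper subgroup of another group in Theorem \ref{kkm}, so each appears over $K$ if and only if its modular curve has a noncuspidal $K$-rational point.

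Five of these curves are elliptic:
$$X_1(11),\quad X_1(14),\quad X_1(15),\quad X_1(2,10),\quad X_1(2,12).$$
Their conductors are $11,14,15,20,24$, and all their rational points are cusps. Let $\mathcal T$ be the set of the five corresponding groups, and let $X_T$ be the curve attached to $T\in\mathcal T$. An elliptic curve has finitely many torsion points of degree two. Hence, for all but finitely many $K$, a group $T\in\mathcal T$ appears over $K$ if and only if $X_T(K)$ has positive rank.

The other three curves are $X_1(N):y^2=f_N(x)$, where
\begin{align*}
f_{13}&=x^6-2x^5+x^4-2x^3+6x^2-4x+1,\\
f_{16}&=x(x^2+1)(x^2+2x-1),\\
f_{18}&=x^6+2x^5+5x^4+10x^3+10x^2+4x+1.
\end{align*}
We need the following results of Krumm \cite{Kru} (see also \cite{BBDN} and \cite[Sections 3 and 4]{BD}).

\begin{tm}\label{krumm}
Let $N\in\{13,16,18\}$ and suppose that $\Z/N\Z$ appears over $\Q(\sqrt d)$. Then $f_N(x)=dy^2$ for some $x,y\in\Q$ with $y\ne0$. If $N=13$ or $18$, then $d>0$ and $d\equiv1\pmod 8$.
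\end{tm}

\section{Ideals with given quadratic symbols}

A prime ideal of a number field $F$ has \emph{degree one} if its norm is a prime number. Let $\pi_F(x)$ be the number of such ideals with norm at most $x$. The next theorem extends work of OpenAI \cite{OQ}. It is due to Cureton and Thorner (see \cite{FSW}) and to Liu \cite[Corollary 19.2]{Liu}.

\begin{tm}\label{qrh}
There is an absolute constant $\theta<1$ such that no Dedekind zeta function has a zero with $\mathrm{Re}\,s>\theta$.
\end{tm}

By the explicit formula (see \cite{LO} and \cite[Theorem 1.1]{FSW}), there is then an absolute constant $0<\kappa<1/2$ such that
\begin{equation}\label{pit}
\pi_F(x)=\mathrm{Li}(x)+O\bigl(x^{1-\kappa}\log(3|\Delta_F|)\bigr)
\end{equation}
for all $F$ and all $x\ge2$, with an absolute implied constant. Here we have used Minkowski's bound $[F:\Q]\ll\log(3|\Delta_F|)$, discarded the at most $[F:\Q]\sqrt x$ primes of higher degree, and absorbed powers of $\log x$ by decreasing $\kappa$.

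Let $M$ be a number field and $\beta\in M^\times$. For a prime $w$ of $M$, put $\psi_\beta(w)=1,-1$ or $0$ according as $w$ splits, is inert or ramifies in $M(\sqrt\beta)$. If $\beta$ is a square, put $\psi_\beta=1$. We extend $\psi_\beta$ multiplicatively to ideals. If $w\nmid2$ and $\beta$ is a unit at $w$, the Hilbert symbol is given by
\begin{equation}\label{tame}
(\alpha,\beta)_w=\psi_\beta(w)^{v_w(\alpha)}.
\end{equation}
If $k$ is a subfield of $M$, $\fp$ is a prime of $k$ and $\alpha\in k^\times$, then
\begin{equation}\label{proj}
\prod_{w\mid\fp}(\alpha,\beta)_w=(\alpha,\Nm_{M/k}\beta)_\fp .
\end{equation}

\begin{lem}\label{count}
Let $H$ be a finite subgroup of $M^\times/M^{\times2}$ and $\chi$ a character of $H$. Let $\Sigma$ be a finite set of prime ideals containing those that ramify in any of the fields $M(\sqrt\beta)$, $\beta\in H$. Let $\Lambda$ be an upper bound for $|\Sigma|$ and for all the numbers $\log(3|\Delta_{M(\sqrt\beta)}|)$. Suppose that $U\ge1$, and that $z\ge\Lambda^{4/\kappa}$ exceeds a suitable absolute constant.

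Consider the square-free ideals $\fr$ with $\Nm\fr\le U$ whose prime factors have degree one, have norm greater than $z$, and lie outside $\Sigma$. The number of these with $\psi_\beta(\fr)=\chi(\beta)$ for all $\beta\in H$ is
$$\ll\frac{U}{|H|\log z}+U^{1-\kappa/2},$$
with an absolute implied constant.
\end{lem}

\begin{proof}
In this proof $w$ runs over the primes of degree one outside $\Sigma$ with $z<\Nm w\le U$, and $\fr$ runs over all square-free products of them. By orthogonality, the number in question is at most $e|H|^{-1}\sum_{\beta\in H}|S_\beta|$, where
$$S_\beta=\sum_\fr\psi_\beta(\fr)e^{-\Nm\fr/U}.$$

For $y\ge z$, the estimate (\ref{pit}) gives
$$\sum_{\Nm\fr\le y}\log\Nm\fr\le\sum_{\Nm\fr\le y/z}\ \sum_{\Nm w\le y/\Nm\fr}\log\Nm w\ll y\prod_{\Nm w\le y}\Bigl(1+\frac1{\Nm w}\Bigr)\ll\frac{y\log y}{\log z}.$$
So $O(y/\log z)$ of the ideals $\fr$ have norm in $(y/2,y]$, and $S_1\ll1+U/\log z$.

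Now let $\beta\ne1$ and $\sigma=1-\kappa/2$. By Mellin inversion,
$$S_\beta=\frac1{2\pi i}\int_{\mathrm{Re}\,s=\sigma}\prod_w\bigl(1+\psi_\beta(w)\Nm w^{-s}\bigr)\Gamma(s)U^s\,ds.$$
The sum of $\psi_\beta$ over all primes of degree one and norm at most $x$ equals $\pi_{M(\sqrt\beta)}(x)-\pi_M(x)$. This is $O(\Lambda x^{1-\kappa})$, and it remains so when $\Sigma$ is removed. On the line of integration, partial summation gives
$$\Bigl|\sum_w\psi_\beta(w)\Nm w^{-s}\Bigr|+\sum_w\Nm w^{-2\sigma}\ll|s|\Lambda z^{-\kappa/2}\le|s|z^{-\kappa/4}.$$
Since $|1+\xi|\le\exp(\mathrm{Re}\,\xi+|\xi|^2/2)$, the product in the integral has absolute value at most $e^{|s|}$ once $z$ is large. By Stirling's formula $e^{|s|}|\Gamma(s)|$ is integrable on this line. Hence $S_\beta\ll U^\sigma$.
\end{proof}

\section{Denominators of points on an elliptic curve}

Fix a number field $k_0$ and an elliptic curve $E:y^2=x^3+a_4x+a_6$ with coefficients in $\mathcal O_{k_0}$. Assume that $E$ has no complex multiplication or that $j(E)=1728$. Fix also a positive integer $D$ divisible by $6\Delta_E$. Implied constants in this section may depend on $k_0$, $E$ and $D$.

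For a point $Z\ne O$ over a finite extension of $k_0$, and a prime $\fp\nmid D$ of that extension, put
$$e_\fp(Z)=\max\bigl(0,-\tfrac12v_\fp(x(Z))\bigr).$$
This is the intersection number of $Z$ and $O$ at $\fp$. An endomorphism of degree prime to $\fp$ is an automorphism of the formal group. It is therefore bijective on the kernel of reduction and preserves $e_\fp$ there. We define
$$\fc_n(Z)=\prod_{\fp\nmid nD,\ e_\fp(Z)\text{ odd}}\fp,\qquad\fc(Z)=\fc_1(Z).$$
Over a fixed field, Faltings' theorem shows that each ideal arises from finitely many points (compare \cite{ERS}). We will show that few ideals arise at all.

The first lemma is the Kummer theory of Bashmakov and Ribet \cite{Rib}. We include the proof because the field varies.

\begin{lem}\label{kummer}
Let $\ell\equiv1\pmod4$ be a prime, sufficiently large in terms of $E$ and $k_0$, and let $[k:k_0]\le2$. Suppose that $Z\in E(k)$ does not lie in $\pi E(k)$ for any non-unit $\pi\in\mathrm{End}_k(E)$ dividing $\ell$. Then $\mathrm{Gal}(\bar k/k)$ acts transitively on $[\ell]^{-1}Z$.
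\end{lem}

\begin{proof}
Let $G=\mathrm{Gal}(k(E[\ell])/k)$. We apply the results of Serre \cite{Se1} over $k_0$ and pass to a subgroup of index at most two. If $E$ has no complex multiplication, $G$ contains $\mathrm{SL}_2(\F_\ell)$. If $j(E)=1728$, then $G$ contains the squares in the split Cartan subgroup $(\Z[i]/\ell)^\times$. The only lines that can then be stable are the kernels of the two prime factors of $\ell$ in $\Z[i]$, and these are stable only if $i\in k$. So in both cases $-1\in G$, and every proper $G$-stable subgroup of $E[\ell]$ is $\ker\pi'$ for a factorization $\ell=\pi\pi'$ in $\mathrm{End}_k(E)$ with $\pi$ a non-unit.

Let $\ell Z'=Z$, and let $W$ be the group of points $\sigma Z'-Z'$ with $\sigma$ fixing $k(E[\ell])$. It is $G$-stable, and it suffices to show that $W=E[\ell]$. Otherwise $W=\ker\pi'$ as above. Then $Z''=\pi'Z'$ is defined over $k(E[\ell])$, and $\pi Z''=Z$. As $-1$ is central in $G$, we have $H^1(G,\ker\pi)=0$. So a translate of $Z''$ by a point of $\ker\pi$ is $k$-rational, contrary to the hypothesis.
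\end{proof}

\begin{tm}\label{den}
There are absolute constants $B,\eta>0$ with the following property. Let $X$ be sufficiently large in terms of $k_0$, $E$ and $D$. Let $[k:k_0]\le2$ and $|\Delta_k|\le X$, and let $r$ be the rank of $E(k)$. For $1\le Y\le X$, at most
$$(\log X)^{Br}e^{\sqrt{\log X}}\,Y^{1-\eta}$$
ideals of norm at most $Y$ are products of primes of degree one and have the form $\fc(Z)$ with $O\ne Z\in E(k)$.
\end{tm}

\begin{proof}
There are $O(1)$ torsion points in $E(k)$, so we consider only points of infinite order. Fix an integer $t$ with $(t-1)\kappa\ge4$, and put
$$L=(\log X)^4,\qquad Q=L^t.$$
Let $m$ be the power of $2$ with $L^{\kappa/4}\le m<2L^{\kappa/4}$.

\medskip
\emph{Step 1: choosing a modulus.}
Let $\mathcal P$ be the set of primes $\ell\equiv1\pmod m$ in $(L,2L]$. Let $\mathcal Q$ be the set of primes $\fq$ of $k$ of degree one with $Q/2<\Nm\fq\le Q$. Applying (\ref{pit}) to $\Q(\zeta_m)$ and to $k$, we get
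$$|\mathcal P|\sim\frac{L}{\varphi(m)\log L},\qquad|\mathcal Q|\asymp\frac Q{\log L}.$$
In particular $|\mathcal P|\ge(\log X)^2$.

Let $\fq\in\mathcal Q$ have norm $q$, and let $a$ be the trace of Frobenius of $E$ at $\fq$. As $q$ is prime, $a^2-4q\ne0$. Call $\ell\in\mathcal P$ \emph{suitable} for $\fq$ if $a^2-4q$ is a nonzero square modulo $\ell$ and $\ell\nmid\#E(\F_\fq)$. The field $F=\Q(\zeta_m,\sqrt{a^2-4q})$ has degree at most $2\varphi(m)$, and $\log|\Delta_F|\ll m\log L$. Only $O(1)$ primes of $\mathcal P$ divide $(a^2-4q)\#E(\F_\fq)$. So (\ref{pit}), applied to $F$, shows that at least $(\frac12+o(1))|\mathcal P|$ primes are suitable for $\fq$, uniformly in $\fq$.

Let $\fc$ be one of the ideals to be counted. The integer
$$P_\fc=\prod_{\fp\mid\fc}\Nm\fp\cdot\#E(\F_\fp)$$
is at most $X^3$, so at most $3\log X$ primes of $\mathcal P$ divide it. For each $\fq$, at least a third of the other primes of $\mathcal P$ are suitable. Averaging over the $t$-element subsets of these primes, we find $t$ of them that are all suitable for at least $4^{-t}|\mathcal Q|$ primes $\fq$. Let $n$ be their product, and let $\mathcal Q_n$ be the set of $\fq\in\mathcal Q$ for which every $\ell\mid n$ is suitable. Then
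\begin{equation}\label{modulus}
\gcd(n,P_\fc)=1,\qquad Q\le n\le2^tQ,\qquad|\mathcal Q_n|\gg n/\log L.
\end{equation}
Since $m$ divides each $\ell-1$, we also have
\begin{equation}\label{lcm}
\mathrm{lcm}_{\ell\mid n}(\ell-1)\le n/m^{t-1}\le n/L.
\end{equation}

\medskip
\emph{Step 2: the division field.}
Among the points $Z\in E(k)$ of infinite order with $\fc_n(Z)=\fc$, choose one of least canonical height. We claim that it satisfies the hypothesis of Lemma \ref{kummer} for every $\ell\mid n$. Suppose that $Z=\pi Z'$ with $Z'\in E(k)$ and $\pi$ a non-unit dividing $\ell$. If $\fp\nmid nD$ and $e_\fp(Z')>0$, then $e_\fp(Z')=e_\fp(Z)$. If $\fp\mid\fc$, then $\ell Z'\equiv O\pmod\fp$ and $\ell\nmid\#E(\F_\fp)$, so $e_\fp(Z')>0$. Thus $\fc_n(Z')=\fc$, which contradicts the choice of $Z$.

So each point of $[n]^{-1}Z$ has degree over $k$ divisible by $\ell^2$ for every $\ell\mid n$. Hence $[n]^{-1}Z$ is a single Galois orbit. As $n$ is odd, we can write
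$$Z=nR-2Z_1,$$
where $R\in E(k)$ and $Z_1$ lies in a fixed set of representatives of $E(k)/nE(k)$. The map $S\mapsto R-2S$ is a Galois-equivariant bijection from $[n]^{-1}Z_1$ to $[n]^{-1}Z$. Therefore $[n]^{-1}Z_1$ is also a single orbit.

We have attached a pair $(n,Z_1)$ to each $\fc$, and there are at most $(2^tQ)^{r+3}$ pairs. From now on we fix a pair that occurs and count the ideals attached to it. At most one of them has $R=O$, and we disregard it. Choose $S$ with $nS=Z_1$ and put $M=k(S)$, so that $[M:k]=n^2$.

A prime $\fp\nmid nD$ is unramified in $M$. The primes above it correspond to the Frobenius orbits on the solutions of $nS'=Z_1$ in $E(\overline{\F}_\fp)$. If $\gcd(n,\#E(\F_\fp))=1$, exactly one solution is $\F_\fp$-rational. We denote the corresponding prime of $M$ by $\tilde\fp$, and extend this notation multiplicatively. Thus $\tilde\fc$ is defined and has the same norm as $\fc$.

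Let $\fp\nmid nD$. If $e_\fp(Z)=0$, no point of $[n]^{-1}Z$ reduces to $O$. If $e_\fp(Z)>0$, exactly one does. That point is defined over $k_\fp$ and has the same value of $e_\fp$ as $Z$. It follows that for primes $w\nmid nD$ of $M$,
\begin{equation}\label{odd}
e_w(R-2S)\text{ is odd}\iff w\mid\tilde\fc .
\end{equation}

Now let $\fq\in\mathcal Q_n$. Translation by the rational solution identifies the Frobenius action on the solutions of $nS'=Z_1$ with its action on $E[n]$. For each $\ell\mid n$, Frobenius has two distinct eigenvalues in $\F_\ell^\times$ on $E[\ell]$. By (\ref{lcm}), every orbit has length at most $n/L$. Hence
\begin{equation}\label{many}
\text{at least $nL$ primes of $M$ lie above each }\fq\in\mathcal Q_n .
\end{equation}

\medskip
\emph{Step 3: local square classes.}
Let $g=y-\mu x-\nu$ define the tangent to $E$ at $-S$. Its divisor is $2(-S)+(2S)-3(O)$. For $w\nmid D$, let $c_w$ be the order of $g$ along the fibre of $E$ at $w$. This is zero for almost all $w$. For every $O\ne R\in E(k)$ we have
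\begin{equation}\label{val}
v_w(g(R))=c_w+2e_w(R+S)+e_w(R-2S)-3e_w(R).
\end{equation}

For $\fq\in\mathcal Q_n$, let $V_\fq$ be the set of images of the elements $g(R)$, $O\ne R\in E(k)$, in $\prod_{w\mid\fq}M_w^\times/M_w^{\times2}$. We claim that
\begin{equation}\label{few}
|V_\fq|\le4(\#E(\F_\fq)+3)\le5Q.
\end{equation}
The component at $\tilde\fq$ has at most four values. Let $w\ne\tilde\fq$ lie above $\fq$. The reduction of $S$ at $w$ is not $\F_\fq$-rational. Neither is that of $2S$, since $n$ is odd and $nS=Z_1$. So $\mu$ and $\nu$ are integral at $w$, and the reduction of $g$ has no zero in $E(\F_\fq)$. If $R\not\equiv O\pmod\fq$, then $g(R)$ is a unit at each such $w$, and its residue depends only on $R$ modulo $\fq$. If $R\equiv O\pmod\fq$, then $g(R)/y(R)\equiv1\pmod w$. In that case the classes at all such $w$ are determined by the class of $y(R)$ in $k_\fq^\times/k_\fq^{\times2}$, a group of order four. This proves (\ref{few}).

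\medskip
\emph{Step 4: reciprocity.}
Let $\Sigma$ be the set of primes of $M$ above $\mathcal Q_n$. By the unit theorem, the $\Sigma$-units span a subspace of $M^\times/M^{\times2}$ of dimension at least $|\Sigma|$ over $\F_2$. Let $H$ consist of the classes of the $\Sigma$-units $\beta$ such that
\begin{itemize}
\item[(i)] $\beta$ is a square at all infinite places and at all primes dividing $nD$;
\item[(ii)] $\Nm_{M/k}\beta$ is a square in $k$;
\item[(iii)] $\prod_{w\mid\fq}(\xi_w,\beta)_w=1$ for all $\fq\in\mathcal Q_n$ and all $\xi\in V_\fq$.
\end{itemize}
These are linear conditions. The integer $nD$ has $O(1)$ prime factors and $[M:\Q]\ll n^2$, so (i) imposes $O(n^2)$ conditions. The norm of $\beta$ is a $\mathcal Q_n$-unit, so (ii) imposes at most $|\mathcal Q_n|+O(1)$. By (\ref{modulus}), (\ref{many}) and (\ref{few}),
$$\dim H\ge|\mathcal Q_n|(nL-5Q-1)-O(n^2)\gg n^2L/\log L.$$
In particular $|H|\ge X$.

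Let $\fc$ be attached to $(n,Z_1)$, with corresponding point $R$, and let $\beta\in H$. Hilbert reciprocity says that $\prod_w(g(R),\beta)_w=1$. By (i) and (iii), we may omit the infinite places, the primes dividing $nD$ and the primes in $\Sigma$. At the remaining primes we use (\ref{tame}) and (\ref{val}). The terms $e_w(R)$ define an ideal extended from $k$, so they contribute $1$ by (ii) and (\ref{proj}). Using (\ref{odd}), we obtain
\begin{equation}\label{coset}
\prod_{w\mid\tilde\fc,\ w\notin\Sigma}\psi_\beta(w)=\prod_{w\nmid nD,\ w\notin\Sigma}\psi_\beta(w)^{c_w}\qquad(\beta\in H).
\end{equation}
The right side does not depend on $\fc$.

\medskip
\emph{Step 5: counting.}
The extension $M/k$ has degree $n^2$ and is unramified outside $nD$. So $\log|\Delta_M|\ll n^2\log X$, by the bound for the different in \cite[\S1]{Se2}. For $\beta\in H$, the relative discriminant of $M(\sqrt\beta)/M$ divides $\prod_{w\in\Sigma}w$. The logarithm of the norm of this ideal is $O(n^2Q)$. We may therefore apply Lemma \ref{count} with
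$$\Lambda=Q^4,\qquad z=\Lambda^{4/\kappa}=(\log X)^A,\qquad A=64t/\kappa.$$
Put $\eta=1/(3A)$, so that $\eta<\kappa/2$.

Write $\fc=\fc'\fc''$, where $\fc'$ collects the prime factors of norm at most $z$. Since $z\ge Q$, no prime factor of $\fc''$ lies in $\mathcal Q_n$. When $\fc'$ is fixed, (\ref{coset}) prescribes $\psi_\beta(\widetilde{\fc''})$ for every $\beta\in H$. As $|H|\ge X\ge Y$, Lemma \ref{count} leaves $O((Y/\Nm\fc')^{1-\eta})$ choices for $\fc''$. The number of ideals attached to $(n,Z_1)$ is thus
$$\ll Y^{1-\eta}\prod_{\Nm\fp\le z}(1+\Nm\fp^{\eta-1})\le Y^{1-\eta}e^{O(z^\eta)}=Y^{1-\eta}e^{O((\log X)^{1/3})}.$$
There are at most $(2^tQ)^{r+3}\le(\log X)^{5t(r+3)}$ pairs, and the theorem follows with $B=5t$.
\end{proof}

\begin{rem}
Step 4 is a Brauer--Manin computation on a covering of $E$. Step 5 rests on a principle that goes back to Ihara \cite{Iha}: few primes split in an extension of large degree and small root discriminant. Moduli $n$ for which the numbers $\ell-1$ have a small least common multiple are familiar from the work of Adleman, Pomerance and Rumely \cite{APR}.
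\end{rem}

\section{Number of fields with a point of order 13, 16 or 18}

We start with the group $\Z/16\Z$. We write $\omega(a)$ for the number of prime factors of $a$.

\begin{tm}\label{t16}
There is a constant $\delta>0$ such that $\Z/16\Z$ appears over only $O(X^{1-\delta})$ quadratic fields with $|\Delta|\le X$.
\end{tm}

\begin{proof}
Put
$$F_1=u,\qquad F_2=v,\qquad F_3=u^2+v^2,\qquad F_4=u^2+2uv-v^2.$$
Their product is separable modulo every odd prime. Suppose that $\Z/16\Z$ appears over $\Q(\sqrt d)$, where $|d|\le X$. By Theorem \ref{krumm}, there are coprime integers $u,v$ at which $F_1F_2F_3F_4$ is nonzero and has square-free part $d$. Let $d_i$ be the product of the odd primes dividing $F_i(u,v)$ to an odd power. The $d_i$ are pairwise coprime, and their product is the odd part of $|d|$. Let $d_j$ be the largest of them. We will show that it has few possible values once the other three are fixed.

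Define a quartic form $G$, a zero $(u_0:v_0)$ of $F_j$ and a field $k_0$ by the following table.
$$\begin{array}{c|c|c|c|c}
j&G&(u_0,v_0)&k_0&j(E)\\\hline
1&F_3F_4&(0,1)&\Q&1728\\
2&F_3F_4&(1,0)&\Q&1728\\
3&F_1F_2F_4&(\sqrt{-1},1)&\Q(\sqrt{-1})&10976\\
4&F_1F_2F_3&(\sqrt2-1,1)&\Q(\sqrt2)&1728
\end{array}$$
Let $\gamma=G(u_0,v_0)$, which is a unit outside $2$. The last column gives the $j$-invariant of the elliptic curve
$$E:\gamma y^2=G(u,v)$$
in $\mathbb P(1,1,2)$ over $k_0$, with origin $O=(u_0:v_0:1)$. The number $10976$ is not one of the thirteen rational $j$-invariants with complex multiplication. So Theorem \ref{den} applies to each of these four fixed curves. We choose a Weierstrass equation, and take $D$ so that the two models are isomorphic over $\mathcal O_{k_0}[1/D]$.

Let $a$ be the square-free part of the integer $G(u,v)$, and put $k=k_0(\sqrt{a\gamma})$. The $d_i$ with $i\ne j$ determine $a$ up to a factor $\pm1$ or $\pm2$, and $|\Delta_k|\ll a^2\ll X^2$. The rank $r$ of $E(k)$ is at most the sum of the ranks over $k_0$ of $E$ and of its twist by $a\gamma$. A $2$-descent over the fixed field $k_0(E[2])$ gives
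\begin{equation}\label{rank}
r\le C(\omega(a)+1)
\end{equation}
with an absolute constant $C$.

Let $Z,Z'\in E(k)$ be the two points above $(u:v)$. The two points of $E$ above $(u_0:v_0)$ stay distinct modulo every prime $\fp\nmid D$ of $k$, and they are interchanged by $y\mapsto-y$. Therefore
\begin{equation}\label{inter}
v_\fp(v_0u-u_0v)=e_\fp(Z)+e_\fp(Z'),
\end{equation}
and at most one term on the right is nonzero.

The norm of $v_0u-u_0v$ from $k_0$ to $\Q$ is $\pm F_j(u,v)$. Let $p\nmid D$ divide this integer. Since $u$ and $v$ are coprime, exactly one prime $\fp_0$ of $k_0$ above $p$ divides $v_0u-u_0v$. It has degree one, and occurs with exponent $v_p(F_j(u,v))$. Modulo $\fp_0$, the pair $(u,v)$ is a nonzero multiple of $(u_0,v_0)$, so $G(u,v)/\gamma$ is a nonzero square. Thus $\fp_0$ splits completely in $k$.

By (\ref{inter}), the ideals $\fc(Z)$ and $\fc(Z')$ are products of primes of degree one. Put $d_j^*=d_j/\gcd(d_j,D)$. If $k\ne k_0$, then $Z'$ is the conjugate of $Z$. So $Z$ reduces to $O$ at exactly one of the two primes above $\fp_0$, and $\Nm\fc(Z)=d_j^*$. If $k=k_0$, then $\Nm\fc(Z)\,\Nm\fc(Z')=d_j^*$ and $r=O(1)$. We apply Theorem \ref{den} with $X^3$ in place of $X$. When $k=k_0$ we apply it to both ideals, after dividing the range of $\Nm\fc(Z)$ into dyadic intervals. In either case, for fixed $j$ and $a$ and for $1\le Y\le X$, the number of possible $d_j\le Y$ is at most
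\begin{equation}\label{fibre}
(3\log X)^{Br}X^{o(1)}Y^{1-\eta}.
\end{equation}

Let $\epsilon=\eta/(8BC)$ and $s=\lceil\epsilon\log X/\log\log X\rceil$. The number of $d$ with $0<|d|\le X$ and $\omega(d)\ge s$ is at most
$$\frac{2X}{s!}\Bigl(\sum_{p\le X}\frac1p\Bigr)^s=X^{1-\epsilon+o(1)}.$$
For the other $d$ we have $\omega(a)\le s$. By (\ref{rank}), the first factor in (\ref{fibre}) is then at most $X^{\eta/8+o(1)}$. The product $b$ of the $d_i$ with $i\ne j$ is at most $X^{3/4}$, and each $b$ gives $X^{o(1)}$ choices for these $d_i$ and for $a$. The number of remaining $d$ is therefore at most
$$X^{\eta/8+o(1)}\sum_{b\le X^{3/4}}(X/b)^{1-\eta}=X^{1-\eta/8+o(1)}.$$
This proves the theorem for any positive $\delta<\min(\epsilon,\eta/8)$.
\end{proof}

Together with Section 2, this gives the following corollary.

\begin{cor}\label{imag}
Consider the quadratic fields $K$ with $|\Delta|\le X$ that are imaginary, or in which $2$ does not split. For all but $O(X^{1-\delta})$ of them,
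$$\Phi(K)=\Phi(\Q)\cup\{T\in\mathcal T:\ \mathrm{rank}\,X_T(K)>0\}.$$
\end{cor}

We turn to $\Z/13\Z$ and $\Z/18\Z$. The polynomials $f_{13}$ and $f_{18}$ are irreducible, so we cannot fix an elliptic curve while letting a factor of $d$ vary. Local solubility excludes a set of primes of density $13/18$ from dividing $d$, which gives the bound $X/(\log X)^{13/18}$. We improve the exponent using the conditions at the ramified primes that come from two-cover descent \cite{BS}. These conditions are also the starting point of \cite{BT}.

\begin{tm}\label{t13}
For $T=\Z/13\Z$ and $T=\Z/18\Z$ we have
$$N_T(X)\ll X\Bigl(\frac{\log\log X}{\log X}\Bigr)^{13/16}.$$
\end{tm}

\begin{proof}
Let $f$ be $f_{13}$ or $f_{18}$. The cubic $h_\tau=x^3+\tau x^2-(\tau+3)x+1$ has discriminant $(\tau^2+3\tau+9)^2$. We have $f_{13}(x)=h_\tau h_{\bar\tau}$ for $\tau=-1+2\sqrt{-1}$, and $f_{18}(-x)=h_\tau h_{\bar\tau}$ for $\tau=-1+2\sqrt{-2}$. So the Galois group of $f$ lies in the wreath product $C_3\wr C_2$, and complex conjugation interchanges the two cubics. The factorizations into irreducibles
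\begin{align*}
f_{13}&\equiv(x+1)(x-2)(x-9)(x^3-9x^2+6x+1)\pmod{17},\\
f_{18}&\equiv(x-1)(x-5)(x-9)(x^3+6x^2+3x-1)\pmod{11}
\end{align*}
show that it contains a $3$-cycle. Hence it is the whole wreath product, of order $18$.

Let $M=\Q(\alpha)$ with $f(\alpha)=0$, and let $D=2|\mathrm{disc}(f)|$. For $p\nmid D$, let $\rho_p$ be the number of roots of $f$ modulo $p$ and $g_p$ the number of its irreducible factors. Then $(\rho_p,g_p)=(6,6)$ for a set of primes of density $1/18$, and $(\rho_p,g_p)=(3,4)$ for a set of density $4/18$. Otherwise $\rho_p=0$. Since $\frac1{18}\cdot\frac6{16}+\frac4{18}\cdot\frac34=\frac3{16}$, Chebotarev's theorem gives
\begin{equation}\label{euler}
\prod_{p\le z,\ p\nmid D}\Bigl(1+\frac{\rho_p2^{2-g_p}}p\Bigr)\ll(\log z)^{3/16}.
\end{equation}

Suppose that $T$ appears over $\Q(\sqrt d)$, where $|d|\le X$. By Theorem \ref{krumm}, $d$ is the square-free part of $\Nm_{M/\Q}(u-\alpha v)$ for some coprime integers $u,v$. If $p\nmid D$ divides this norm, then $p\nmid v$. Exactly one prime above $p$ then divides $u-\alpha v$, namely $(p,\alpha-x_p)$, where $x_p$ is an integer congruent to $u/v$ modulo $p$. Let $\fd$ be the product of the primes $w\nmid D$ with $v_w(u-\alpha v)$ odd. Its prime factors have degree one, and $\Nm\fd=|d|/\gcd(d,D)$. So it suffices to count the ideals $\fd$.

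Let $z=X^{1/\log\log X}$. Write $\fd=\fd'\fd''$, where $\fd'$ collects the prime factors of norm at most $z$, and put $b=\Nm\fd'$. By Rankin's trick with $\lambda=4/\log z$, the number of $d$ with $b>\sqrt X$ is at most
$$2X^{1-\lambda/2}\prod_{p\le z}(1+p^{\lambda-1})\ll X/\log X.$$

Now fix $\fd'$ with $b\le\sqrt X$. This fixes $x_p$ modulo $p$ for each $p\mid b$. Let $\Sigma$ be the set of primes of $M$ dividing $b$ but not $\fd'$. Let $H$ consist of the square classes of the $\Sigma$-units $\beta$ that are squares at the infinite places and at the primes dividing $D$, and have $v_p(\Nm_{M/\Q}\beta)$ even for all $p\mid b$. Since $|\Sigma|=\sum_{p\mid b}(g_p-1)$, we have
$$|H|\gg\prod_{p\mid b}2^{g_p-2}.$$
For $\beta\in H$ and $p\mid b$, formula (\ref{proj}) gives $\prod_{w\mid p}(v,\beta)_w=1$. Hence
$$\prod_{w\mid p}(u-\alpha v,\beta)_w=\psi_\beta\bigl((p,\alpha-x_p)\bigr)\prod_{w\mid p,\ w\in\Sigma}(x_p-\alpha,\beta)_w,$$
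which depends only on $\fd'$ and $\beta$. By Hilbert reciprocity and (\ref{tame}), so does $\psi_\beta(\fd'')$.

We apply Lemma \ref{count} with $\Lambda\ll\log X$ and $U=X/b\ge\sqrt X$. As $16^{\omega(b)}=X^{o(1)}$, the number of choices for $\fd''$ is
$$\ll\frac X{b\log z}\prod_{p\mid b}2^{2-g_p}.$$
Summing over $\fd'$ and using (\ref{euler}) gives $O(X(\log z)^{-13/16})$.
\end{proof}

\section{The possible torsions over almost all quadratic fields}

It remains to decide when the five groups in $\mathcal T$ appear. Building on work of Smith \cite{Smi}, OpenAI \cite[Theorem 1.2]{OG} proved that for each elliptic curve over $\Q$, the twists of analytic rank $0$ and of analytic rank $1$ each have density $1/2$ among square-free $d$ ordered by $|d|$. As Diaconu \cite{Dia} points out, this reduces the joint behaviour of several curves to that of their root numbers.

For $K=\Q(\sqrt d)$, let $\varepsilon$ be the sign of $d$. Put $s_p=1$ if $p$ splits in $K$, and $s_p=-1$ otherwise. Put $\iota_p=-1$ if $p$ is inert in $K$, and $\iota_p=1$ otherwise. Define the signs $W_T(K)$ by the following table.
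$$\begin{array}{c|c}
T&W_T(K)\\\hline
\Z/11\Z&\varepsilon s_{11}\\
\Z/14\Z&\varepsilon\iota_2s_7\\
\Z/15\Z&\varepsilon\iota_3s_5\\
\Z/2\Z\oplus\Z/10\Z&\varepsilon s_2\iota_2\iota_5\\
\Z/2\Z\oplus\Z/12\Z&(-1)^{d+1}\varepsilon\iota_2\iota_3
\end{array}$$

\begin{tm}\label{list}
Order the quadratic fields by $|\Delta|$.\\
(i) For a set of fields $K$ of density one,
$$\Phi(K)=\Phi(\Q)\cup\{T\in\mathcal T:\ W_T(K)=-1\}.$$
(ii) Each of the $32$ sets $\Phi(\Q)\cup\mathcal S$ with $\mathcal S\subseteq\mathcal T$ equals $\Phi(K)$ for a set of fields of positive density. The fields with $\Phi(K)=\Phi(\Q)$ have density $1139/36864$.
\end{tm}

\begin{proof}
(i) We first check that $W_T(K)$ is the root number of the twist of $X_T$ by $d$. All five curves have root number $1$ over $\Q$, so this is the root number of $X_T$ over $K$, which is a product of local factors.

The infinite places contribute $\varepsilon$. The places above a prime $p$ of multiplicative reduction contribute $s_p$ if the reduction over $\Q_p$ is split, and $\iota_p$ if it is not. The reduction is split at $11$, $7$ and $5$ for $X_1(11)$, $X_1(14)$ and $X_1(15)$ respectively. It is nonsplit at $2$, $3$, $5$ and $3$ for $X_1(14)$, $X_1(15)$, $X_1(2,10)$ and $X_1(2,12)$ respectively.

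The only remaining factors are those above $2$ for the last two curves. They depend only on the class of $d$ in $\Q_2^\times/\Q_2^{\times2}$, and their product is $1$ for the trivial class. The other classes are represented by $d=5,-1,3,2,-2,6,-6$. These twists have root numbers $+,+,+,+,-,-,+$ for $X_1(2,10)$ and $+,+,+,+,+,-,+$ for $X_1(2,12)$ (see \cite{Cre}). This gives the factors $s_2\iota_2$ and $(-1)^{d+1}\iota_2$.

By \cite[Theorem 1.2]{OG}, all five twists have analytic rank at most one outside a set of fields of density zero. By the theorems of Gross--Zagier and Kolyvagin, $X_T(K)$ then has positive rank if and only if $W_T(K)=-1$. Now (i) follows from Section 2 and Theorems \ref{t16} and \ref{t13}.

(ii) The sign of $d$ and the behaviour of finitely many primes in $K$ are asymptotically independent. Each sign has density $1/2$. An odd prime $p$ ramifies with density $1/(p+1)$, and is split or inert with density $p/(2p+2)$ each. The four cases $d\equiv1\pmod8$, $d\equiv5\pmod8$, $d\equiv3\pmod4$ and $d$ even have densities $\frac13,\frac13,\frac16,\frac16$.

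If $d>0$ and $2,3,5,7,11$ are unramified, the five signs are $s_{11}$, $s_2s_7$, $s_3s_5$, $s_5$ and $s_2s_3$. These take all $32$ values, each with positive density. Finally, we add the densities of the cases in which all five signs are $1$, separating them by the sign of $d$ and by the four cases at $2$. The result is
$$\frac12\cdot\frac{11}{24}\cdot\frac{350+108+0+105}{9216}+\frac12\cdot\frac{13}{24}\cdot\frac{0+350+135+90}{9216}=\frac{1139}{36864}.$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{APR} L. M. Adleman, C. Pomerance and R. S. Rumely, \emph{On distinguishing prime numbers from composite numbers}, Ann. of Math. 117 (1983), 173--206.

\bibitem{BD} B. S. Banwait and M. Derickx, \emph{Torsion subgroups of elliptic curves over quadratic fields and a conjecture of Granville}, arXiv:2401.14514.

\bibitem{BT} M. Barcau and G. C. Turcas, \emph{Quadratic fields and new points on curves}, arXiv:2612.34903.

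\bibitem{BBDN} J. Bosman, P. Bruin, A. Dujella and F. Najman, \emph{Ranks of elliptic curves with prescribed torsion over number fields}, Int. Math. Res. Not. (2014), 2885--2923.

\bibitem{BS} N. Bruin and M. Stoll, \emph{Two-cover descent on hyperelliptic curves}, Math. Comp. 78 (2009), 2347--2370.

\bibitem{Cre} J. E. Cremona, \emph{Algorithms for modular elliptic curves}, 2nd ed., Cambridge University Press, 1997, and the accompanying online tables.

\bibitem{Dia} A. Diaconu, \emph{Goldfeld's conjecture implies simultaneous non-vanishing}, arXiv:2612.09182.

\bibitem{ERS} G. Everest, J. Reynolds and S. Stevens, \emph{Rational points on elliptic curves}, arXiv:math/0606003.

\bibitem{FSW} C. Frei, E. Sofos and M. Widmer, \emph{Some applications of the quasi-Riemann hypothesis to class groups and small generators of number fields}, arXiv:2610.18491.

\bibitem{Gra} A. Granville, \emph{Rational and integral points on quadratic twists of a given hyperelliptic curve}, Int. Math. Res. Not. (2007), Art. ID rnm027.

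\bibitem{Iha} Y. Ihara, \emph{How many primes decompose completely in an infinite unramified Galois extension of a global field?}, J. Math. Soc. Japan 35 (1983), 693--709.

\bibitem{Kam} S. Kamienny, \emph{Torsion points on elliptic curves and $q$-coefficients of modular forms}, Invent. Math. 109 (1992), 221--229.

\bibitem{KN} S. Kamienny and F. Najman, \emph{Torsion groups of elliptic curves over quadratic fields}, Acta Arith. 152 (2012), 291--305.

\bibitem{KM} M. A. Kenku and F. Momose, \emph{Torsion points on elliptic curves defined over quadratic fields}, Nagoya Math. J. 109 (1988), 125--149.

\bibitem{Kru} D. Krumm, \emph{Quadratic points on modular curves}, Ph.D. thesis, University of Georgia, 2013.

\bibitem{LO} J. C. Lagarias and A. M. Odlyzko, \emph{Effective versions of the Chebotarev density theorem}, in: Algebraic number fields, Academic Press, 1977, 409--464.

\bibitem{Liu} B. Liu, \emph{Zero-free half-planes for Hecke $L$-functions over number fields and Quasi-Riemann Hypothesis}, arXiv:2610.26835.

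\bibitem{Maz} B. Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES 47 (1977), 33--186.

\bibitem{OG} OpenAI, \emph{Goldfeld's analytic density conjecture and the $2$-converse for elliptic curves}, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{OQ} OpenAI, \emph{The Quasi-Riemann Hypothesis: a zero-free half-plane $\mathrm{Re}\,s>7/8$}, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{Rib} K. A. Ribet, \emph{Kummer theory on extensions of abelian varieties by tori}, Duke Math. J. 46 (1979), 745--761.

\bibitem{Se1} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. 15 (1972), 259--331.

\bibitem{Se2} J.-P. Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. IH\'ES 54 (1981), 123--201.

\bibitem{Smi} A. Smith, \emph{The Birch and Swinnerton-Dyer conjecture implies Goldfeld's conjecture}, arXiv:2503.17619.

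\bibitem{Trb} A. Trbovi\'c, \emph{Torsion groups of elliptic curves over quadratic fields $\Q(\sqrt d)$, $0<d<100$}, arXiv:1806.05993.

\end{thebibliography}

\end{document}
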